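\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\def\qed{\hfill $\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{{\rm index}}

\title{Stability of forced oscillations near a limit cycle:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a limit cycle is weakly forced at one of its periods, only certain phases give rise to periodic solutions, and one wants to know which of these solutions are stable. The question goes back to Malkin \cite{malkin} and Loud \cite{loud}. Let $x_0(t)$ be a $T$-periodic solution of $\dot x=f(x)$ whose orbit attracts exponentially, and consider
$$\dot x=f(x)+\eps g(t,x,\eps),$$
with $g$ of period $T$ in $t$. Malkin associated to this system a scalar function $M(\theta)$. Each simple zero $\theta_*$ of $M$ produces a $T$-periodic solution close to $x_0(t+\theta_*)$, whose stability is decided by the sign of $M'(\theta_*)$; see also \cite{kmn2}. For existence alone it is enough that $M$ changes sign \cite{kmn1}. Makarenkov and Ortega \cite{mo} proved that in analytic systems a change of sign also settles the question of stability, whatever the multiplicity of the zero. They also proved that there are finitely many $T$-periodic solutions near the cycle, provided that $M\not\equiv0$.

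The proof in \cite{mo} has three parts. A Lyapunov--Schmidt reduction gives finiteness. The fixed point index of the Poincar\'e map is then computed by a chain of homotopies. Finally, theorems of Krasnoselskii, Kolesov and Ortega are quoted to pass from the index to stability. Another possible route is the principle of de Oliveira and Hale \cite{oh}, according to which stability can be read from the sign of a scalar bifurcation function. That route goes through the center manifold theorem; see \cite[Section 5]{wz} for its use with maps.

Our purpose is to give a short proof which needs neither degree theory nor invariant manifolds. Besides the basic theorems on dependence upon initial conditions and parameters, it uses only the inverse and implicit function theorems and the mean value inequality. We keep the coordinates $x=x_0(\theta)+v$ of \cite{mo}. The reduction produces a curve $v=\alpha(\theta)$ on which the Poincar\'e map changes only $\theta$, by the amount $\beta(\theta)=\eps M(\theta)+o(\eps)$. This curve need not be invariant, but its slope is small. That turns out to be enough for
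$$|\theta-\theta_\eps|+\|v-\alpha(\theta)\|$$
to be a Lyapunov function at any zero $\theta_\eps$ where $\beta$ passes from positive to negative values. The same estimate gives instability at the other zeros. The substitution $v-\alpha(\theta)$ is the one made by Lyapunov \cite{lyap} in the critical case of one zero root, and the resulting criterion is of the type found in \cite{oh}. Our contribution is its direct proof by a single inequality, (\ref{key}) below, which replaces the second and third parts of the argument in \cite{mo}.

A sign has to be corrected. In the statement of Theorem~1 in the arXiv version of \cite{mo} the stable and unstable cases are interchanged, and as printed that statement is false (see the example in Section~\ref{main-sec}). Stability corresponds to the zeros where $M$ \emph{decreases}. This is also what Steps 2 and 3 of the proof in \cite{mo} yield, and it is the form proved here.

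Three sections follow. Section~\ref{aut-sec} collects the linear algebra of the unperturbed cycle. Section~\ref{main-sec} contains the Theorem, the example, and the deduction of the Theorem from three Lemmas, which are proved in Section~\ref{lem-sec}.

\section{The autonomous system}\label{aut-sec}

Let $\Omega\subset\R^n$ be open, let $f:\Omega\to\R^n$ be real analytic, and let $x_0(t)$ be a non-constant solution of
\begin{equation}\label{aut}
\dot x=f(x)
\end{equation}
with period $T>0$, not necessarily minimal. We suppose throughout that the Floquet multipliers of $\dot y=f'(x_0(t))y$, repeated according to algebraic multiplicity, satisfy
\begin{equation}\label{floquet}
\mu_1=1,\qquad |\mu_j|<1\quad (j=2,\dots,n).
\end{equation}
We write $\Gamma$ for the orbit of $x_0$. Its region of attraction $\mathcal A$ consists of the initial values whose solutions exist for all $t\ge0$ and approach $\Gamma$ as $t\to+\infty$.

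For $\theta\in\R$ and a continuous function $h$ consider
\begin{equation}\label{lin}
\dot y=f'(x_0(t+\theta))y+h(t),
\end{equation}
and let $L_\theta$ be the map $y(0)\mapsto y(T)$ for $h=0$. It has eigenvalues $\mu_1,\dots,\mu_n$ and fixes $\dot x_0(\theta)$. The following facts are classical.

\begin{lemma}\label{adjoint}
The adjoint system $\dot z=-f'(x_0(t))^*z$ has exactly one $T$-periodic solution $z_0$ with $\langle\dot x_0(t),z_0(t)\rangle\equiv1$. Every solution of (\ref{lin}) satisfies
\begin{equation}\label{pair}
\langle y(T)-y(0),z_0(\theta)\rangle=\int_0^T\langle h(t),z_0(t+\theta)\rangle\,dt .
\end{equation}
The hyperplane $Y_\theta=z_0(\theta)^\perp$ is invariant under $L_\theta$ and has a norm for which $\|L_\theta|_{Y_\theta}\|<1$.
\end{lemma}

\noindent{\bf Proof.} If $y$ solves (\ref{lin}) and $z$ solves the adjoint system, then
\begin{equation}\label{perron}
\frac{d}{dt}\langle y(t),z(t+\theta)\rangle=\langle h(t),z(t+\theta)\rangle .
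\end{equation}
For $h=0$ and $\theta=0$ this gives $L_0^*z(T)=z(0)$, so $z$ is $T$-periodic if and only if $z(0)\in{\rm Ker}(L_0^*-I)$. The eigenvalue $1$ is algebraically simple. Hence this kernel is a line, and its orthogonal complement ${\rm Im}(L_0-I)$ does not contain $\dot x_0(0)$. Thus there is exactly one periodic solution with $\langle\dot x_0(0),z_0(0)\rangle=1$, and by (\ref{perron}) this product is constant in time.

Integrating (\ref{perron}) we obtain (\ref{pair}), which for $h=0$ shows that $Y_\theta$ is invariant. Since $Y_\theta$ is complementary to $\dot x_0(\theta)$, the eigenvalues of $L_\theta|_{Y_\theta}$ are $\mu_2,\dots,\mu_n$. So $\|v\|=\sum_{k\ge0}|L_\theta^kv|$ is a norm on $Y_\theta$, and $\|L_\theta v\|=\|v\|-|v|<\|v\|$ for $v\ne0$. \qed

\medskip

For instance, the planar system $\dot x=(1-|x|^2)x+ix$, $x\in\mathbb C$, has the solution $x_0(t)=e^{it}$, with $T=2\pi$ and $\mathcal A=\mathbb C\setminus\{0\}$. The variational equation is solved by $ie^{it}$ and $e^{-2t}e^{it}$, so (\ref{floquet}) holds. The function $ie^{it}$ has constant inner products $1$ and $0$ with these two solutions, and therefore $z_0(t)=ie^{it}$.

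\section{Main result and an example}\label{main-sec}

We turn to the forced system
\begin{equation}\label{pert}
\dot x=f(x)+\eps g(t,x,\eps).
\end{equation}
Here $g:\R\times\Omega\times[0,\eps_*]\to\R^n$ is $T$-periodic in $t$, and it is continuous together with its first derivatives in $(x,\eps)$. (The second derivatives assumed in \cite{mo} will not be needed.) As in \cite{mo}, $g$ is analytic in $x$ in the following sense: on a neighborhood of each $x_*\in\Omega$ it is the sum of a power series in $x-x_*$, whose coefficients are continuous in $(t,\eps)$ and whose convergence is uniform in $(t,\eps)$. Malkin's function is
$$M(\theta)=\int_0^T\langle g(t,x_0(t+\theta),0),z_0(t+\theta)\rangle\,dt .$$
It is $T$-periodic. It is also analytic, because the integrand extends holomorphically in $\theta$ to a complex strip independent of $t$.

Let $\theta_*$ be a zero of a real function $\varphi$. For $\sigma=\pm1$ we write $\ind(\varphi,\theta_*)=\sigma$ if $\sigma\varphi(\theta)(\theta-\theta_*)>0$ for all $\theta\ne\theta_*$ near $\theta_*$. If this holds for neither sign, the index is $0$. A solution \emph{passes through} a set if it takes at least one value in it.

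\begin{theorem}\label{main}
Suppose that $M\not\equiv0$, and let $U$ be a bounded open set with $\Gamma\subset U\subset\overline U\subset\mathcal A$. Then there is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] Only finitely many $T$-periodic solutions of (\ref{pert}) pass through $\overline U$.
\item[(ii)] For each zero $\theta_*\in[0,T[$ of $M$ with $\ind(M,\theta_*)\ne0$, the system (\ref{pert}) has a $T$-periodic solution $x_\eps$ such that
$$\sup_{t\in\R}|x_\eps(t)-x_0(t+\theta_*)|\to0\quad\mbox{as }\eps\downarrow0 .$$
It is asymptotically stable if $\ind(M,\theta_*)=-1$ and unstable if $\ind(M,\theta_*)=1$.
\end{itemize}
\end{theorem}

The signs can be checked on the example
$$\dot x=(1-|x|^2)x+ix+\eps\, ix\,[{\rm Im}(e^{-it}x)]^m,\qquad m\ge1\mbox{ odd}.$$
With $x_0$ and $z_0$ as in Section~\ref{aut-sec} we find $M(\theta)=2\pi\sin^m\theta$, so that $\ind(M,0)=1$ and $\ind(M,\pi)=-1$. The substitution $x=re^{i(t+\phi)}$ gives
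$$\dot r=r(1-r^2),\qquad \dot\phi=\eps r^m\sin^m\phi .$$
Hence, for $\eps>0$, the only non-zero $2\pi$-periodic solutions are $e^{it}$, which is unstable, and $-e^{it}$, which is asymptotically stable. In particular no stable $2\pi$-periodic solution emanates from the zero of index $1$.

The proof of the Theorem rests on three Lemmas. The first is the usual compactness argument, which also opens the proof of \cite[Lemma 2]{mo}.

\begin{lemma}\label{local}
Let $N$ be an open set containing $\Gamma$. If $\eps>0$ is small enough, every $T$-periodic solution of (\ref{pert}) passing through $\overline U$ has $x(0)\in N$.
\end{lemma}

Let $\p_\eps:x(0)\mapsto x(T)$ be the Poincar\'e map of (\ref{pert}). Its fixed points are the initial values of the $T$-periodic solutions, and a fixed point has the same stability properties as the corresponding solution. We put $g(t,x,\eps)=g(t,x,0)$ for $\eps<0$, so that $\eps g$ is $C^1$ in $(x,\eps)$ across $\eps=0$. By the theorems on dependence upon initial conditions and parameters \cite{cl,lef}, $\p_\eps(x)$ is defined and $C^1$ in $(x,\eps)$ near $\Gamma\times\{0\}$, and it is analytic in $x$ for each $\eps$.

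Fix any $\theta_0\in\R$, and give $Y=Y_{\theta_0}$ the norm of Lemma~\ref{adjoint}. Since $\R^n=\R\dot x_0(\theta_0)\oplus Y$, the map
$$\Phi(\theta,v)=x_0(\theta)+v,\qquad(\theta,v)\in\R\times Y,$$
is an analytic diffeomorphism near $(\theta_0,0)$. For $(\theta,v,\eps)$ near $(\theta_0,0,0)$ we can therefore write
$$\Phi^{-1}\circ\p_\eps\circ\Phi\,(\theta,v)=\big(\theta+F_\eps(\theta,v),\,G_\eps(\theta,v)\big).$$
The second Lemma is the Lyapunov--Schmidt reduction in these coordinates.

\begin{lemma}\label{reduction}
There are a compact interval $J$ with $\theta_0$ in its interior and an open ball $B\subset Y$ centered at $0$ such that, for all small $\eps\ge0$:
\begin{itemize}
\item[(a)] $2\|\partial_vF_\eps\|+\|\partial_vG_\eps\|<1$ on $J\times B$;
\item[(b)] for each $\theta\in J$ the equation $G_\eps(\theta,v)=v$ has exactly one solution $v=\alpha_\eps(\theta)$ in $B$, and the functions $\alpha_\eps$ and $\beta_\eps(\theta):=F_\eps(\theta,\alpha_\eps(\theta))$ are analytic on $J$.
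\end{itemize}
As $\eps\downarrow0$, both $\alpha_\eps$ and $\beta_\eps$ tend to $0$ in $C^1(J)$, and $\beta_\eps/\eps\to M$ uniformly on $J$.
\end{lemma}

The third Lemma is the stability criterion. It concerns a single map and requires no analyticity.

\begin{lemma}\label{criterion}
Let $Y$ be a finite-dimensional normed space and $\alpha$ a $C^1$ function with values in $Y$, defined near $\bar\theta\in\R$. Let $P(\theta,v)=(\theta+F(\theta,v),G(\theta,v))$ be a $C^1$ map defined near $\bar p=(\bar\theta,\alpha(\bar\theta))$, with $G(\theta,\alpha(\theta))\equiv\alpha(\theta)$. Suppose that $\bar\theta$ is an isolated zero of $\beta(\theta):=F(\theta,\alpha(\theta))$ and that
\begin{equation}\label{small}
2\|\partial_vF(\bar p)\|+\|\partial_vG(\bar p)\|<1,\qquad
\|\alpha'(\bar\theta)\|<\tfrac12,\qquad|\beta'(\bar\theta)|<1 .
\end{equation}
Then the fixed point $\bar p$ is asymptotically stable if $\ind(\beta,\bar\theta)=-1$, and unstable otherwise.
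\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.}

\noindent\underline{Step 1. Finiteness.} Apply Lemma~\ref{reduction} at an arbitrary $\theta_0$. The fixed points of $\p_\eps$ in $\Phi(J\times B)$ are precisely the points
$$x_0(\theta)+\alpha_\eps(\theta)\qquad\mbox{with }\theta\in J,\ \beta_\eps(\theta)=0 .$$
Being analytic and not identically zero, $M$ does not vanish identically on $J$. Since $\beta_\eps/\eps\to M$, the same is true of $\beta_\eps$ for small $\eps>0$. Hence the analytic function $\beta_\eps$ has finitely many zeros in $J$. The compact set $\Gamma$ is covered by the interiors of finitely many of the sets $\Phi(J\times B)$. Taking their union as $N$ in Lemma~\ref{local}, we obtain (i).

\smallskip
\noindent\underline{Step 2. Existence.} There are finitely many zeros of $M$ in $[0,T[$, so it suffices to treat one of them. Let $\sigma=\ind(M,\theta_*)=\pm1$ and take $\theta_0=\theta_*$. Shrink $J=[a,b]$ so that $\theta_*$ is the only zero of $M$ in $J$. Then $\sigma M(a)<0<\sigma M(b)$, and so $\sigma\beta_\eps(a)<0<\sigma\beta_\eps(b)$ for small $\eps>0$. The function $\sigma\beta_\eps$ has finitely many zeros in $J$, so at one of them, $\theta_\eps$, it passes from negative to positive values. This means that
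$$\ind(\beta_\eps,\theta_\eps)=\sigma .$$
Let $x_\eps$ be the $T$-periodic solution with $x_\eps(0)=x_0(\theta_\eps)+\alpha_\eps(\theta_\eps)$. The uniform convergence of $\beta_\eps/\eps$ gives $M(\theta_\eps)\to0$, whence $\theta_\eps\to\theta_*$ and $x_\eps(0)\to x_0(\theta_*)$. By continuous dependence $x_\eps(t)\to x_0(t+\theta_*)$ uniformly on $[0,T]$, and by periodicity on $\R$.

\smallskip
\noindent\underline{Step 3. Stability.} For small $\eps>0$, Lemma~\ref{reduction} shows that $F_\eps$, $G_\eps$, $\alpha_\eps$ and $\beta_\eps$ satisfy (\ref{small}) at $\bar\theta=\theta_\eps$. By Lemma~\ref{criterion}, $x_\eps$ is asymptotically stable if $\sigma=-1$ and unstable if $\sigma=1$. \qed

\section{Proofs of the Lemmas}\label{lem-sec}

\noindent{\bf Proof of Lemma~\ref{local}.} Otherwise there are $\eps_k\downarrow0$, corresponding $T$-periodic solutions $x_k$ with $x_k(0)\notin N$, and times $\tau_k\in[0,T]$ with $x_k(\tau_k)\in\overline U$. Along a subsequence, $\tau_k\to\tau$ and $x_k(\tau_k)\to\zeta\in\overline U\subset\mathcal A$. The solution $u$ of (\ref{aut}) with $u(\tau)=\zeta$ exists for all $t\ge\tau$, and $x_k\to u$ uniformly on $[\tau,\tau+T]$. Thus $u(\tau+T)=u(\tau)$. Being periodic and attracted by $\Gamma$, the solution $u$ lies on $\Gamma$. But then $x_k(0)=x_k(T)\to u(T)\in\Gamma\subset N$, a contradiction. \qed

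\medskip

\noindent{\bf Proof of Lemma~\ref{reduction}.} The map $\p_0$ fixes every point of $\Gamma$, and its derivative at $x_0(\theta_0)$ is $L_{\theta_0}$, which leaves $Y$ invariant. Consequently
$$F_0(\theta,0)=0,\quad G_0(\theta,0)=0,\quad
\partial_vF_0(\theta_0,0)=0,\quad\partial_vG_0(\theta_0,0)=L_{\theta_0}|_Y .$$
As $\|L_{\theta_0}|_Y\|<1$, the inequality in (a) holds near $(\theta,v,\eps)=(\theta_0,0,0)$. In particular $I-\partial_vG_\eps$ is invertible there. The implicit function theorem provides $J$, $B$ and the unique solution $\alpha_\eps(\theta)$, which is $C^1$ in $(\theta,\eps)$. The analytic version of that theorem, applied with $\eps$ fixed, completes (b). By uniqueness $\alpha_0=0$, and hence $\beta_0=0$. Since both functions are $C^1$ in $(\theta,\eps)$, we get $\alpha_\eps,\beta_\eps\to0$ in $C^1(J)$, and $\beta_\eps/\eps\to\partial_\eps\beta_\eps|_{\eps=0}$ uniformly on $J$.

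To identify this limit, fix $\theta\in J$ and let $x(t,\eps)$ be the solution of (\ref{pert}) starting at $x_0(\theta)+\alpha_\eps(\theta)$. By the definitions of $\alpha_\eps$ and $\beta_\eps$,
$$x(T,\eps)-x(0,\eps)=x_0(\theta+\beta_\eps(\theta))-x_0(\theta).$$
The function $y(t)=\partial_\eps x(t,0)$ solves (\ref{lin}) with $h(t)=g(t,x_0(t+\theta),0)$. Differentiating the last identity at $\eps=0$ gives
$$y(T)-y(0)=\dot x_0(\theta)\,\partial_\eps\beta_\eps(\theta)|_{\eps=0}.$$
Taking the inner product with $z_0(\theta)$ and using (\ref{pair}), we find $\partial_\eps\beta_\eps(\theta)|_{\eps=0}=M(\theta)$. \qed

\medskip

\noindent{\bf Proof of Lemma~\ref{criterion}.} After a translation we may assume that $\bar\theta=0$. For a point $p=(\theta,v)$ and its image $P(p)=(\theta_1,v_1)$ we write
$$w=v-\alpha(\theta),\qquad w_1=v_1-\alpha(\theta_1).$$
The pair $(\theta,w)$ is a system of local coordinates centered at $\bar p$.

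\smallskip
\noindent\underline{1. The basic inequality.} Choose $\eta>\|\partial_vF(\bar p)\|$ and $q>\|\partial_vG(\bar p)\|$ with $\kappa:=2\eta+q<1$. For $p$ near $\bar p$ the mean value inequality gives
\begin{align*}
|\theta_1-\theta-\beta(\theta)|&=|F(\theta,v)-F(\theta,\alpha(\theta))|\le\eta\|w\|,\\
\|v_1-\alpha(\theta)\|&=\|G(\theta,v)-G(\theta,\alpha(\theta))\|\le q\|w\|,\\
\|\alpha(\theta)-\alpha(\theta_1)\|&\le\tfrac12|\theta_1-\theta|\le\tfrac12|\beta(\theta)|+\tfrac12\eta\|w\| .
\end{align*}
The sum of the right-hand sides is at most $\frac12|\beta(\theta)|+\kappa\|w\|$. Setting $D(p)=\frac12|\beta(\theta)|+(1-\kappa)\|w\|$, we conclude that
\begin{equation}\label{key}
|\theta_1-\theta-\beta(\theta)|+\|w_1\|\le|\beta(\theta)|+\|w\|-D(p).
\end{equation}
Fix $r>0$ so small that (\ref{key}) holds on the compact neighborhood $K=\{|\theta|+\|w\|\le r\}$ of $\bar p$, and that $0<|\beta(\theta)|\le|\theta|$ for $0<|\theta|\le r$. On $K$ the function $D$ is continuous, non-negative, and vanishes only at $\bar p$. Therefore an orbit $p_k=P^k(p_0)$ which stays in $K$ and satisfies $\sum_kD(p_k)<\infty$ must converge to $\bar p$.

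\smallskip
\noindent\underline{2. The stable case.} If $\ind(\beta,0)=-1$, then $|\theta+\beta(\theta)|=|\theta|-|\beta(\theta)|$ for $|\theta|\le r$. By (\ref{key}), the function $V(p)=|\theta|+\|w\|$ satisfies
$$V(P(p))\le|\theta+\beta(\theta)|+|\beta(\theta)|+\|w\|-D(p)=V(p)-D(p)\qquad\mbox{on }K.$$
Thus the neighborhoods $\{V\le\rho\}$, $0<\rho\le r$, are positively invariant, and $\bar p$ is stable. Every orbit starting in $K$ has $\sum_kD(p_k)\le r$, and so it converges to $\bar p$.

\smallskip
\noindent\underline{3. The unstable case.} If $\ind(\beta,0)\ne-1$, then $\beta>0$ on $]0,r]$ or $\beta<0$ on $[-r,0[$. The reflection $\theta\mapsto-\theta$ turns the second possibility into the first, so we assume the first. Let $W(p)=\theta-\|w\|$. If $p\in K$ and $W(p)>0$, then $\theta>0$, so $\beta(\theta)>0$, and (\ref{key}) gives
$$W(P(p))\ge\theta+\beta(\theta)-|\beta(\theta)|-\|w\|+D(p)=W(p)+D(p).$$
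Take $p_0=(s,\alpha(s))$ with $0<s\le r$, and suppose that its orbit stays in $K$. By induction $W(p_k)\ge s$ for all $k$, and $\sum_kD(p_k)\le r$ because $W\le r$ on $K$. Hence $p_k\to\bar p$ and $W(p_k)\to0$, which is absurd. So there are points arbitrarily close to $\bar p$ whose orbits leave $K$. \qed

\medskip

\noindent{\bf Remark.} Analyticity served only to ensure that $M$ and $\beta_\eps$ have finitely many zeros. Notice also that Lemma~\ref{criterion} applies at every zero of $\beta_\eps$ interior to $J$. For small $\eps>0$ it therefore decides the stability of all the $T$-periodic solutions passing through $\overline U$, and not only of those selected in Step~2.

\end{document}
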